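\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}
\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\H{{\mathbb{H}}}

\title{Free algebras of weak Jacobi forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all even positive definite lattices $L$ and all groups $G\subseteq\mathrm{O}(L)$ whose invariant weak Jacobi forms, of any level, form a polynomial algebra over the ring of modular forms. In rank at least $9$ we also determine when this algebra is a complete intersection.
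\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an even positive definite lattice of rank $n\geq1$, let $G$ be a subgroup of $\mathrm{O}(L)$, and let $\Gamma\subseteq\SL$ have finite index. The $G$-invariant weak Jacobi forms for $\Gamma$ and $L$ form an algebra $J(\Gamma,L,G)$ over the ring $M(\Gamma)$ of modular forms, bigraded by weight and index. We call it \emph{free} if it is a polynomial algebra over $M(\Gamma)$ on bihomogeneous generators. Our aim is to find every triple $(\Gamma,L,G)$ for which this happens.

The known examples come from root systems. For a reduced irreducible root system $R$, write $W_R$ for its Weyl group and $L_R$ for its root lattice, scaled so that the short roots have norm $2$. Extending the rank one case of Eichler and Zagier \cite{EZ}, Wirthm\"uller \cite{Wir} proved that $(L_R,W_R)$ gives a free algebra when $R\neq E_8$. Wang gave a second proof \cite{WanB} and showed that the algebra is not free for $E_8$ \cite{WanA}. These theorems start from a root system, and they leave open whether other lattices or groups can give free algebras. Our first result says that they cannot.

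\begin{theorem}\label{main}
The algebra $J(\Gamma,L,G)$ is free if and only if $(L,G)\cong(L_R,W_R)$ for a reduced irreducible root system $R\neq E_8$.
\end{theorem}

One can then allow relations. We say that $J(\Gamma,L,G)$ is a \emph{complete intersection} if, for some $r\geq0$, it has a bihomogeneous presentation over $M(\Gamma)$ with $n+1+r$ generators of positive index and $r$ relations. The classification in large rank is the following:

\begin{theorem}\label{ci}
Assume that $n\geq9$. Then $J(\Gamma,L,G)$ is a complete intersection if and only if, up to isomorphism,
\[L=L_R\quad\text{and}\quad[W_R,W_R]\subseteq G\subseteq W_R\]
with $R$ of type $A_n$, $B_n$ or $C_n$. In this case two relations suffice.
\end{theorem}

We do not classify the complete intersections of rank at most $8$, where further groups have to be considered.

Both proofs restrict Jacobi forms to one abelian variety $A=E\otimes L$ and study the affine cone over $A/G$. For Weyl groups, this cone is the subject of the Chevalley theorem of Looijenga \cite{Loo} and Bernstein--Schwarzman \cite{BS}. The idea that smoothness of such a cone forces generation by reflections is classical; see \cite{BS}, and \cite{VS,WanC} for the parallel problem for orthogonal modular forms. The use of Grothendieck's purity theorem to obtain generation by bireflections is due to Kac and Watanabe \cite{KW}, who treated finite linear groups. We apply these ideas to the translations and to the polarization as well as to $G$, and this determines the lattice together with its scale.

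We write $e(x)=\exp(2\pi ix)$ and $q=e(\tau)$. The lattice $L$ with its form multiplied by $c$ is $L(c)$. We abbreviate $M=M(\SL)=\C[E_4,E_6]$ and $J(L,G)=J(\SL,L,G)$.

\section{Preliminary results: Jacobi forms and theta functions}

Set $V=L\otimes\C$. A \emph{theta function} of index $t\in\Z_{\geq0}$ at $\tau\in\H$ is a holomorphic function $f$ on $V$ such that
\[f(z+\lambda\tau+\mu)=e\bigl(-t(\tfrac{\tau}{2}\langle\lambda,\lambda\rangle+\langle\lambda,z\rangle)\bigr)f(z)\qquad(\lambda,\mu\in L).\]
A \emph{weak Jacobi form} of weight $k\in\Z$ and index $t$ for $\Gamma$ is a holomorphic function $\varphi$ on $\H\times V$ with the following properties. Each $\varphi(\tau,\cdot)$ is a theta function of index $t$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$, the function
\[(\varphi|\gamma)(\tau,z)=(c\tau+d)^{-k}\,e\Bigl(-\frac{tc\langle z,z\rangle}{2(c\tau+d)}\Bigr)\,\varphi\Bigl(\gamma\tau,\frac{z}{c\tau+d}\Bigr)\]
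has no negative powers of $q$ in its Fourier expansion, and it equals $\varphi$ if $\gamma\in\Gamma$.

We will use the next two theorems repeatedly.

\begin{theorem}[\cite{Wir}, \cite{WanA}]\label{wir}
The algebra $J(L_R,W_R)$ is free on $n+1$ generators if $R\neq E_8$, and it is not free if $R=E_8$. For $A_n$ and $B_n$ all generators have index $1$. For $C_n$ three of them have index $1$.
\end{theorem}

\begin{theorem}[{\cite[X 3.4, XI 3.13]{SGA2}}]\label{purity}
Let $S$ be a complex variety and let $Z\subset S$ be closed. Every finite \'etale cover of $S\smallsetminus Z$ extends to one of $S$ if $S$ is smooth and $Z$ has codimension at least $2$. The same holds if $S$ is a local complete intersection and $Z$ has codimension at least $3$. Moreover, the punctured spectrum of a complete intersection local ring of dimension at least $4$ has trivial Picard group.
\end{theorem}

Let $T_\tau(L,G)$ be the algebra of $G$-invariant theta functions at $\tau$, graded by the index. The following lemma is standard (cf.~\cite[\S8]{EZ} in rank one), but we prove it in the form that we need.

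\begin{lemma}\label{basis}
The index $t$ part $N$ of $J(L,G)$ is a free $M$-module. If $(\varphi_i)$ is a homogeneous basis, then the $\varphi_i(\tau,\cdot)$ form a basis of $T_\tau(L,G)_t$ for every $\tau$, and the $q^0$-terms of the $\varphi_i$ are linearly independent.
\end{lemma}

\begin{proof}
We may assume that $t>0$. The weights in $N$ are bounded below, since a fixed power of $\Delta$ takes $N$ to holomorphic Jacobi forms. The forms $E_4,E_6$ have no common zero and do not vanish at the cusp, so they are a regular sequence on $N$. Hence $N$ is free.

Suppose that $\sum c_i\varphi_i(\tau,\cdot)=0$, and let $w\in\{2,4,6\}$ be the order of the stabilizer of $\tau$ in $\SL$. This group acts on theta functions at $\tau$, and restrictions of forms whose weights differ modulo $w$ lie in different eigenspaces. We may therefore assume that all weights in the relation are congruent modulo $w$. Then there are $f_i\in M$ with $f_i(\tau)=c_i$ such that $\varphi=\sum f_i\varphi_i$ is homogeneous.

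Let $P$ be the one among $E_4$, $E_6$ and $E_4^3-j(\tau)\Delta$ that has simple zeros exactly on the orbit of $\tau$. Since $\varphi(\tau,\cdot)=0$, we have $\varphi/P\in N$. By freeness $P$ divides every $f_i$, so $c_i=0$. The same argument with $w=2$ and $P=\Delta$ applies to the $q^0$-terms.

The theta series $\theta_\nu$, $\nu\in L^*/tL$, form a basis of the theta functions of index $t$, and $G$ permutes them. Thus $\dim T_\tau(L,G)_t$ does not depend on $\tau$, and it suffices to prove spanning at one point $\tau$ with $w=2$. Each $\eta^{23n}\theta_\nu$ is a weak Jacobi form for some $\Gamma(h)$ with $h\geq3$. In every large weight there is a modular form $f$ for $\Gamma(h)$ that is non-zero at $\tau$ and vanishes at the other points of $\Gamma(h)\backslash\H$ with the same $j$-invariant. The trace of $f\eta^{23n}\theta_\nu$ to $\SL$ restricts at $\tau$ to a non-zero multiple of $\theta_\nu(\tau,z)\pm\theta_\nu(\tau,-z)$. Two consecutive weights give both signs. Averaging over $G$ finishes the proof.
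\end{proof}

\begin{proposition}\label{base change}
We have $J(\Gamma,L,G)=M(\Gamma)\otimes_MJ(L,G)$, and evaluation at $\tau$ gives an isomorphism
\[J(\Gamma,L,G)\otimes_{M(\Gamma)}\C\cong T_\tau(L,G).\]
Moreover, $J(\Gamma,L,G)$ is free if and only if $J(L,G)$ is.
\end{proposition}

\begin{proof}
By Lemma \ref{basis}, an invariant form $\varphi$ of index $t$ for $\Gamma$ can be written uniquely as $\sum f_i\varphi_i$ with the $f_i$ holomorphic on $\H$. We have $\varphi|\gamma=\sum(f_i|\gamma)\varphi_i$, so the $f_i$ are modular for $\Gamma$. Since the $q^0$-terms are independent, there are points $z_j\in V$ such that the matrix $(\varphi_i(\tau,z_j))$ has an invertible limit at the cusp. Hence every $f_i|\gamma$ is bounded there. This proves the first assertion, and the second follows from Lemma \ref{basis}.

Freeness is preserved by base change. Conversely, if $J(\Gamma,L,G)$ is free, then $J(L,G)/(E_4,E_6)$ is a polynomial algebra on bihomogeneous generators. Lifting them gives a map from a polynomial algebra over $M$ to $J(L,G)$. It is an isomorphism by the graded Nakayama lemma and the freeness in Lemma \ref{basis}.
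\end{proof}

\section{Free algebras}

From now on we fix $\tau$ and write $T(L,G)=T_\tau(L,G)$. By Proposition \ref{base change}, this algebra is polynomial (respectively, a complete intersection) whenever $J(\Gamma,L,G)$ is free (respectively, a complete intersection). We first describe its spectrum. We then derive restrictions on $(L,G)$ in both situations at once, and finally we prove Theorem \ref{main}.

\subsection{The cone}

The group $\Pi=(L\tau+L)\rtimes G$ acts on $V\times\C^*$. An element $g\in G$ sends $(z,w)$ to $(gz,w)$, and $\lambda\tau+\mu$ acts by
\[(z,w)\mapsto\bigl(z+\lambda\tau+\mu,\ e(\tfrac{\tau}{2}\langle\lambda,\lambda\rangle+\langle\lambda,z\rangle)\,w\bigr).\]
A holomorphic function $f$ lies in $T(L,G)_t$ exactly when $f(z)w^t$ is $\Pi$-invariant. Theta functions of index $t$ are the sections of $\mathcal{L}^t$, for an ample line bundle $\mathcal{L}$ on $A=V/(L\tau+L)$. Hence $S(L,G):=\Spec T(L,G)$ is a normal cone of dimension $n+1$ over $A/G$, and
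\[S(L,G)\smallsetminus\{0\}=(V\times\C^*)/\Pi.\]
The cone is contractible. Since $T(L(c),G)$ is the $c$-th Veronese subalgebra of $T(L,G)$, we also have
\begin{equation}\label{veronese}
S(L(c),G)=S(L,G)/\mu_c,
\end{equation}
where $\mu_c$ acts by multiplication on $w$.

If $s\in\mathrm{O}(L)$ is a reflection, let $\alpha\in L$ be a primitive vector with $s\alpha=-\alpha$. Then $s(z)=z-\alpha^\vee(z)\alpha$, and $\alpha^\vee$ is integral on $L$.

\begin{lemma}\label{mirror}
Let $s\in G$ be a reflection and let $\gamma\in\Pi$ have linear part $s$. If $\gamma$ fixes $z\in V$, then it fixes $\{z\}\times\C^*$ pointwise. Such a $\gamma$ exists if and only if $\alpha^\vee(z)\in\Z\tau+\Z$.
\end{lemma}

\begin{proof}
The equation $sz+\lambda\tau+\mu=z$ says that $\lambda=a\alpha$, $\mu=b\alpha$ and $\alpha^\vee(z)=a\tau+b$, with $a,b\in\Z$. Pairing it with $\lambda$ gives $-2\langle\lambda,sz\rangle=\tau\langle\lambda,\lambda\rangle+\langle\lambda,\mu\rangle$. Thus $\gamma$ multiplies $w$ by $e(-ab\langle\alpha,\alpha\rangle/2)$, which is $1$ because $L$ is even.
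\end{proof}

\subsection{Restrictions on the group and the lattice}

\begin{proposition}\label{generation}
Assume either that $T(L,G)$ is polynomial and put $\kappa=1$, or that it is a complete intersection with $n\geq3$ and put $\kappa=2$. Let $G_\kappa=\{g\in G:\rk(g-1)\leq\kappa\}$. Then:
\begin{enumerate}
\item If $Z\subset S(L,G)$ is closed of codimension greater than $\kappa$, then $S(L,G)\smallsetminus Z$ has no non-trivial connected finite \'etale cover.
\item $G$ is generated by $G_\kappa$, and $L$ is generated by the sublattices $L\cap(g-1)V$ with $g\in G_\kappa$.
\item $G$ acts irreducibly on $L\otimes\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since the cone is contractible, (1) follows from Theorem \ref{purity}.

Let $\Pi_0$ be the normal subgroup of $\Pi$ generated by the elements whose fixed locus in $V$ is non-empty of codimension at most $\kappa$. Suppose that $\Pi_0\neq\Pi$. The quotient is finitely generated and virtually abelian, so $\Pi_0$ lies in a proper normal subgroup $\Pi'$ of finite index.

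Let $Z$ consist of the vertex and of the images of the points $(z,w)$ such that $z$ is fixed by an element of $\Pi$ with fixed locus of codimension greater than $\kappa$. This is a closed algebraic subset of codimension greater than $\kappa$. Outside $Z$ all stabilizers lie in $\Pi_0$, so the connected cover $(V\times\C^*)/\Pi'$ is unramified there. It is algebraic by the Riemann existence theorem, which contradicts (1). Hence $\Pi_0=\Pi$.

Now, if $z\mapsto gz+\lambda\tau+\mu$ has a fixed point, then $\lambda\tau+\mu\in(g-1)V$. As $\tau$ is not real, both $\lambda$ and $\mu$ lie in $(g-1)V$. Therefore $\Pi_0\subseteq(L_0\tau+L_0)\rtimes\langle G_\kappa\rangle$, where $L_0$ is the sum of the sublattices in (2). This proves (2).

The punctured spectrum of the local ring at the vertex has trivial Picard group, by factoriality or by Theorem \ref{purity}. So the reflexive graded module attached to a line bundle on $A/G$ is free of rank one, and the pullback of this bundle to $A$ is a power of $\mathcal{L}$. Every $G$-invariant even symmetric form on $L$ defines a $G$-linearized line bundle on $A$, some power of which descends to $A/G$. It follows that all $G$-invariant symmetric forms are proportional, over $\mathbb{Q}$ and hence over $\R$. This proves (3).
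\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{base change} we may take $\Gamma=\SL$. The pairs in the statement give free algebras by Theorem \ref{wir}.

Assume that $J(L,G)$ is free, and apply Proposition \ref{generation} with $\kappa=1$. Let $R$ be the set of primitive vectors $\pm\alpha$ attached to the reflections in $G$. It is $G$-stable, it generates $L$, and every $\alpha^\vee$ is integral on it. Hence $R$ is a reduced root system with root lattice $L$ and Weyl group $G$, and it is irreducible. Its short roots have norm $2c$ for an integer $c\geq1$, so $L=L_R(c)$.

We claim that the quotient map $S(L_R,G)\to S(L,G)$ of \eqref{veronese} is \'etale outside codimension $2$. Otherwise there would be $\zeta\in\mu_c\smallsetminus\{1\}$ and $\gamma\in\Pi$ with $\gamma(z,w)=(z,\zeta w)$ along a divisor, for the action attached to $L_R$. The linear part of $\gamma$ would then be a reflection, contrary to Lemma \ref{mirror}. Proposition \ref{generation}(1) now gives $c=1$. Finally, $R\neq E_8$ by Theorem \ref{wir}.
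\end{proof}

Taking $G$ as large as possible, we obtain a statement about lattices alone.

\begin{corollary}
The algebra $J(\Gamma,L,\mathrm{O}(L))$ is free if and only if $L$ is one of the lattices $nA_1$, $A_2$, $D_n$ with $n\geq3$, or $E_7$.
\end{corollary}

\begin{proof}
Apart from $E_8$, the equality $W_R=\mathrm{O}(L_R)$ holds exactly for the types $A_1$, $B_n$, $G_2$, $C_n$ with $n\neq4$, $F_4$ and $E_7$. Their lattices are the ones listed.
\end{proof}

\section{Complete intersections}

This section is devoted to Theorem \ref{ci}. A \emph{rotation} is a real orthogonal transformation whose fixed space has codimension $2$. We need the following part of the classification of Lange and Mikha\^ilova.

\begin{theorem}[\cite{LM}]\label{rotation}
Let $G\subset\mathrm{O}(n,\R)$ be a finite irreducible group generated by reflections and rotations, with $n\geq9$. Up to conjugation, one of the following holds:
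\begin{enumerate}
\item[(a)] $[W,W]\subseteq G\subseteq W$, where $W$ is the Weyl group of type $A_n$ or $B_n$.
\item[(b)] $n=2l$ and $S_l\subseteq G\subset\mathrm{O}(2,\R)^l\rtimes S_l$.
\item[(c)] $G$ is one of the unitary reflection groups $G_{33}$ and $G_{34}$, acting on $\R^{10}$ or $\R^{12}$.
\end{enumerate}
\end{theorem}

The last two cases are ruled out by a local obstruction.

\begin{lemma}\label{S3}
If $G$ is as in (b) or (c), then $T(L,G)$ is not a complete intersection.
\end{lemma}

\begin{proof}
In both cases there is a point $z\in L\otimes\R$ whose stabilizer in $G$ is $S_3$, acting by two copies of its standard representation and trivially on a complement. In case (b) take $z=(v,v,v,v_4,\ldots,v_l)$ with general entries. In case (c) take a general point fixed by a parabolic subgroup of type $A_2$, which both groups possess \cite[Appendix C]{OT}. After scaling $z$ towards the origin, this is also its stabilizer in $\Pi$. Near the image of $(z,1)$, the cone is thus the product of $\C^4/S_3$ and a smooth germ.

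By Molien's formula, the Hilbert series of $\C^4/S_3$ is
\[\frac{1+x^2+2x^3+x^4+x^6}{(1-x^2)^2(1-x^3)^2}.\]
The numerator equals $x^3(u^3-2u+2)$ with $u=x+x^{-1}$. This cubic has non-real roots, so the series has zeros off the unit circle. That is impossible for a graded complete intersection.
\end{proof}

For the converse we describe the semi-invariants of $W_R$. Let $\vartheta$ be the odd Jacobi theta function. Then $\vartheta/\eta^3$ has weight $-1$ and a non-zero $q^0$-term, and it has simple zeros exactly on $\Z\tau+\Z$. For a character $\chi:W_R\to\{\pm1\}$, put
\[\delta_\chi(\tau,z)=\prod_{\alpha>0,\ \chi(s_\alpha)=-1}\frac{\vartheta(\tau,\alpha^\vee(z))}{\eta(\tau)^3}.\]

\begin{lemma}\label{semi}
Let $R$ be of type $A_n$, $B_n$ or $C_n$. The weak Jacobi forms for $\SL$ and $L_R$ on which $W_R$ acts by $\chi$ are exactly the elements of $J(L_R,W_R)\,\delta_\chi$.
\end{lemma}

\begin{proof}
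Summing over the positive roots in one $W_R$-orbit gives $\sum\alpha^\vee(z)^2=t\langle z,z\rangle$ with $t$ an integer. Indeed, $t=n+1$ for $A_n$, $t\in\{2,n-1\}$ for $B_n$, and $t\in\{1,2n-2\}$ for $C_n$. Since $L_R$ is even, $\sum\alpha^\vee(\lambda)$ is then even for every $\lambda\in L_R$, so the signs in the quasi-periodicity of $\vartheta$ cancel. Therefore $\delta_\chi$ is a weak Jacobi form. It transforms by $\chi$, as the polynomial $\prod\alpha^\vee$ does, because $\vartheta$ is odd.

The zeros of $\delta_\chi$ are simple. By Lemma \ref{mirror}, every form $\varphi$ that transforms by $\chi$ vanishes on them. So $\varphi/\delta_\chi$ is holomorphic and $W_R$-invariant. It is weak because the $q^0$-term of $\delta_\chi$ is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ci}]
Suppose first that $L=L_R$ and $[W_R,W_R]\subseteq G\subseteq W_R$. By Lemma \ref{semi},
\[J(L,G)=\bigoplus_{\chi|_G=1}J(L_R,W_R)\,\delta_\chi,\]
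and $J(L_R,W_R)$ is free on $n+1$ generators. If $G$ has index $2$ in $W_R$, we are adjoining one square root to this algebra. If $G$ has index $4$, let $\chi_1,\chi_2$ be the characters that are non-trivial on exactly one class of reflections. Then $\delta_{\chi_1\chi_2}=\delta_{\chi_1}\delta_{\chi_2}$, so we are adjoining two square roots. Proposition \ref{base change} carries these presentations over to $\Gamma$.

Suppose now that $J(\Gamma,L,G)$ is a complete intersection, and apply Proposition \ref{generation} with $\kappa=2$. By Lemma \ref{S3}, the group $G$ is as in case (a) of Theorem \ref{rotation}. It remains to identify $L$ and its scale.

Let $\Phi$ be the root system $A_n$ if $W$ has type $A_n$, and $D_n$ if $W$ has type $B_n$, written in the usual coordinates. The group $G$ contains the even permutations of the coordinates and is transitive on $\Phi$. For $x\in L$ we have
\[\bigl(1-(15)(67)\bigr)\bigl(1-(12)(34)\bigr)x=(x_1-x_2)(e_1-e_5)\in L.\]
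Hence $\alpha^\vee(x)\beta\in L$ for all $\alpha,\beta\in\Phi$. The group $\{a\in\R:a\beta\in L\}$ is therefore non-zero, discrete and independent of $\beta$, and we rescale the coordinates so that it is $\Z$. Then $L$ lies between the root lattice and the weight lattice of $\Phi$.

An element $g\in W$ with $\rk(g-1)\leq2$ moves at most four coordinates. Thus every vector of $L\cap(g-1)V$ has a zero coordinate, and a weight of $\Phi$ with a zero coordinate has integral coordinates. These vectors generate $L$ by Proposition \ref{generation}(2). So $L$ is similar to $A_n$, $\Z^n$ or $D_n$. In other words, $L=L_R(c)$ and $W=W_R$, with $R$ of type $A_n$, $B_n$ or $C_n$ and $c\geq1$ an integer.

By Theorem \ref{wir} and Proposition \ref{base change}, the polynomial algebra $T(L_R,W_R)$ has at least three generators of index $1$. Since $S(L_R,G)$ is finite over $S(L_R,W_R)$, their common zero locus in $S(L_R,G)$ has codimension at least $3$. The group $\mu_c$ acts freely outside this locus. By \eqref{veronese} and Proposition \ref{generation}(1), we conclude that $c=1$.
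\end{proof}

\end{document}
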